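\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\psl}{\widetilde{PSL_{2}(\mathbb{R})}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\rmdiv}{div}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\conv}{conv}

\title{Minimal Graphs in $\psl$ over Unbounded Domains with Infinitely Many Sides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Jenkins-Serrin type theorem in $\psl$ for domains of the hyperbolic plane which may be unbounded, have infinitely many sides and carry data on arcs at infinity. We ask that the finite vertices form a set of length zero, and that the part of the domain in the convex hull of the vertices have sublinear area growth. A version of the theorem holds in Killing submersions. The growth condition is sharp: there are convex polygons of arbitrarily slow linear area growth over which the problem has no solution in $\psl$, although it has one over their mirror images. Hence no condition on lengths characterizes solvability over all convex polygons.
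\end{abstract}

\section{Introduction}
Minimal graphs with infinite boundary values are a basic tool in the study of minimal surfaces in homogeneous 3-manifolds. Younes \cite{You} proved that in $\psl$, over a bounded convex domain of $\HH$ with finitely many sides, such a graph exists exactly when the length conditions of Jenkins and Serrin \cite{JS} hold. In this paper we extend his theorem to unbounded domains with infinitely many sides, under a growth condition which we show to be sharp.

Let $\lambda^2(dx^2+dy^2)$ be the metric of the disc model of $\HH$. For $k\in\R$, let $\E_k$ be $\HH\times\R$ with the metric
\[
\lambda^2(dx^2+dy^2)+(dz+k\omega)^2,\qquad \omega=-\frac{\lambda_y}{\lambda}dx+\frac{\lambda_x}{\lambda}dy .
\]
Then $\E_1=\psl$, the space $\E_0$ is the Riemannian product, and $\E_k$ has bundle curvature $-k/2$. Graphs, and their values at infinity, refer to this model.

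Let $\Omega\subset\HH$ be any domain, and let $\partial\Omega$ be its boundary in the closed disc. Let $A$, $B$, $C$ be disjoint open subsets of $\partial\Omega$, with $A\cup B\subset\HH$. We suppose that $\Omega$ coincides with one side of a geodesic near each point of $A\cup B$, with a convex set near each finite point of $C$, and with $\HH$ near each ideal point of $C$. The points of $\V=\partial\Omega\setminus(A\cup B\cup C)$ are the \emph{vertices}. Given a continuous, possibly unbounded, function $f$ on $C$, the \emph{Dirichlet problem} asks for a minimal graph over $\Omega$ with boundary values $+\infty$ on $A$, $-\infty$ on $B$ and $f$ on $C$.

Set $\Omega^*=\Omega\cup A\cup B\cup(C\cap\HH)$. An \emph{inscribed polygon} is a domain $P\subset\Omega$ which accumulates at no ideal point of $C$, and which coincides with one side of a geodesic near each point of $\partial^*P=\partial P\cap\Omega^*$. Its \emph{sides}, the components of $\partial^*P$, are geodesic arcs joining vertices. By convexity each side lies in $\Omega$, $A$, $B$ or $C$.

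As lengths may be infinite, we truncate them. We call a domain $P\subset\Omega$ \emph{narrow} if there are Lipschitz functions $\zeta_j:\Omega^*\to[0,1]$ with compact support, equal to $1$ on any given compact subset of $\Omega^*$ for large $j$, such that $\int_P|\nabla\zeta_j|\to0$. For each narrow inscribed polygon we fix any such sequence and set
\[
\alpha_j=\int_{A\cap\partial^*P}\zeta_j,\qquad \beta_j=\int_{B\cap\partial^*P}\zeta_j,\qquad \gamma_j=\int_{\partial^*P}\zeta_j .
\]
We write $2\alpha<\gamma$ if $\limsup(\gamma_j-2\alpha_j)>0$, likewise for $\beta$, and $\alpha=\beta$ if $\alpha_j-\beta_j\to0$. For a polygon of finite perimeter these relations have their usual meaning. For an ideal polygon with finitely many sides, one recovers the truncation by horocycles of \cite{CR} by letting $\zeta_j$ depend on the Busemann functions of the vertices.

Our main result is the following, where $D_r$ is the disc of radius $r$ about a fixed point.

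\begin{thm}\label{main}
Suppose that $\V\cap\HH$ has one-dimensional Hausdorff measure zero and that
\begin{equation}\label{growth}
\liminf_{r\to\infty}\frac{\area(\Omega\cap\conv(\V)\cap D_r)}{r}=0 .
\end{equation}
Then every inscribed polygon is narrow, and the following hold for all $k$ and $f$.

If $C\neq\emptyset$, the Dirichlet problem has a solution in $\E_k$ if and only if
\[
2\alpha<\gamma\quad\text{and}\quad 2\beta<\gamma
\]
for every inscribed polygon. If $C=\emptyset$, it has a solution if and only if these inequalities hold for every inscribed polygon $P\neq\Omega$, and $\alpha=\beta$ for $P=\Omega$.

The solution is unique, up to a constant when $C=\emptyset$, if either
\begin{enumerate}
\item[(a)] $\Omega$ is narrow, as happens when $C=\emptyset$ or $\Omega$ has finite area, or
\item[(b)] each ideal vertex is isolated in $\V$ and $f$ is bounded near it.
\end{enumerate}
\end{thm}

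Both hypotheses on $\V$ hold when $\V$ is finite. Thus the theorem settles existence for every domain with finitely many arcs, however these behave at infinity. Condition \eqref{growth} also holds for every domain of finite area. Some restriction is needed for uniqueness, which can fail when $k=0$ \cite[Section 4.3]{MRR}.

Apart from the arcs at infinity, the proof uses little of the geometry of $\E_k$. Consider a Killing submersion with fibers of infinite length over a connected oriented surface $M$, and let $\mu$ be the length of the Killing field. We give $M$ the quotient metric multiplied by $\mu^2$. The definitions above apply to a domain $\Omega\subset M$, with $\partial\Omega$ now taken in $M$. A side may then be a closed geodesic, or have infinite length.

\begin{thm}\label{killing}
In such a Killing submersion, the existence statement of Theorem \ref{main} holds whenever every inscribed polygon is narrow, and the uniqueness statement holds whenever $\Omega$ is narrow. In particular both hold if $M$ is complete, $\V$ has length zero and $\liminf_{r\to\infty}\area(\Omega\cap D_r)/r=0$.
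\end{thm}

One would like to drop \eqref{growth}, at least for convex domains, by finding the right length conditions for polygons which are not narrow. This is impossible.

\begin{thm}\label{counter}
Let $k_0<k_1$ and $\ell>0$. There is a convex polygon $\Omega$ within distance $\ell$ of a geodesic ray, whose sides form a locally finite family and belong alternately to $A$ and $B$, for which the Dirichlet problem has a solution in $\E_k$ for every $k\leqslant k_0$, and for no $k\geqslant k_1$.
\end{thm}

For this polygon the lower limit in \eqref{growth} is at most $2\sinh\ell$, which is as small as we like. Changing $u$ into $-u$, or composing $u$ with a reflection in a diameter of the disc, changes $k$ into $-k$. The case $k_0=0$, $k_1=1$ therefore gives the following.

\begin{cor}
There is a convex polygon for which the Dirichlet problem is solvable in $\HH\times\R$ but not in $\psl$. The problem becomes solvable in $\psl$ if $A$ and $B$ are exchanged, or if the polygon is replaced by its mirror image. So no condition on $(\Omega,A,B)$ invariant under the isometries of $\HH$ characterizes solvability in $\psl$.
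\end{cor}

Over bounded domains with finitely many sides, the theorem of \cite{JS} was carried to $\HH\times\R$ by Nelli and Rosenberg \cite{NR}, to $\psl$ in \cite{You}, to general products in \cite{MRR,EM}, and to Killing submersions by Del Prete, Manzano and Nelli \cite{DMN}. Unbounded domains with finitely many sides were treated in $\HH\times\R$ by Collin and Rosenberg \cite{CR} and, with arcs at infinity, by Mazet, Rodr\'{\i}guez and Rosenberg \cite{MRR}; see \cite{GR,MRR2} for other products. Melo \cite{Melo} proved a theorem of the type of \cite{CR} in $\psl$. Del Prete \cite{Del} solved the problem with finite data over certain unbounded domains in Killing submersions. Particular polygons with infinitely many sides occur in \cite{MRT,Rod}.

We use the theorem of \cite{DMN} only on small convex domains. To study divergent sequences we use sets of least perimeter, as in the theory of generalized solutions of Miranda and Massari (see \cite[Chapter 16]{Giusti}) and in \cite{EM}. The resulting argument is local and never looks at a vertex, which is why the number of sides plays no role. The proof of uniqueness builds on ideas of Collin and Krust \cite{CK} and of \cite{CR}.

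The paper is organized as follows. In section 2 we recall the minimal surface equation and give an explicit solution. In section 3 we construct barriers and solve the problem with bounded data. Section 4 concerns the conjugate function, and section 5 the divergence set of a sequence of solutions. Theorems \ref{main} and \ref{killing} are proved in section 6, and Theorem \ref{counter} in section 7.

\section{Minimal graphs in $\psl$}
We treat the settings of Theorems \ref{main} and \ref{killing} together, ideal points occurring only in the first. Throughout, $\chi(s)=\max(0,\min(s,1))$.

\subsection{The minimal surface equation}
Once a global section of a Killing submersion is chosen, graphs are given by functions $u$. Written in the metric we have put on $M$, the minimal surface equation of \cite[Section 2]{DMN} reads
\begin{equation}\label{mse}
\rmdiv X_u=0,\qquad X_u=\frac{\nabla u+Z}{W_u},\qquad W_u=\sqrt{m^2+|\nabla u+Z|^2},
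\end{equation}
where $m=\mu^{-2}$ and $Z$ is a smooth vector field. In $\E_k$ we have $m=1$, and $Z$ is dual to $k\omega$. There $Z$ is tangent to the circles about the origin and invariant under rotations, so constants are solutions.

If $u$ solves \eqref{mse}, then $-u$ solves the equation with $-Z$. Hence each statement below about upper bounds has a counterpart for lower bounds, with $A$ and $B$ exchanged. Differences of solutions satisfy the strong maximum principle. We have $|X_u|<1$ and
\begin{equation}\label{coercive}
\langle X_u,\nabla u\rangle\geqslant|\nabla u|-m-2|Z| .
\end{equation}
In terms of the unit vectors $N_u=(X_u,m/W_u)$ we also have
\begin{equation}\label{monotone}
\langle X_u-X_v,\nabla u-\nabla v\rangle=\tfrac12(W_u+W_v)|N_u-N_v|^2\geqslant m|X_u-X_v|^2,
\end{equation}
and the left side vanishes only where $\nabla u=\nabla v$.

We shall use three known facts, from Lemma 2.1, Section 3 and Section 6 of \cite{DMN} respectively.
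\begin{enumerate}
\item[(F1)] Every relatively compact open subset of $M$ carries a solution.
\item[(F2)] A locally uniformly bounded sequence of solutions has a subsequence converging smoothly on compact sets to a solution.
\item[(F3)] The Dirichlet problem is solvable on a small geodesic disc with continuous data. It is solvable on a small half-disc with continuous data on each of the two arcs, or with $+\infty$ on the diameter. It is solvable on a small convex quadrilateral with $+\infty$ on two opposite sides and continuous data on the others, if the first pair has the smaller total length. If the finite data lie above a solution $v$ defined near the closed domain, then so does the solution obtained.
\end{enumerate}

\subsection{A solution over a half-plane}
\begin{ex}\label{halfplane}
Each conformal coordinate on $\HH$ has its own form $\omega=*d\log\lambda$, and a holomorphic change of coordinate $\Phi$ alters this form by $d\arg\Phi'$. Hence solutions in two models of $\E_k$ correspond by adding $\pm k\arg\Phi'$. In particular, consider the half-plane model which sends the ideal point $a$ to $\infty$. Then $h$ is a solution in that model if and only if $h+\vartheta_a$ is a solution in the disc model, where $\vartheta_a=2k\arg(a-x-iy)$. The function $\vartheta_a$ is bounded, and continuous on the closed disc except at $a$.

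In the half-plane model, with complex coordinate $z$, let $H$ be the half-disc over an interval $(a_1,a_2)$. Let $\theta_1,\theta_2$ be the angles at $a_1,a_2$ of the Euclidean triangle $a_1a_2z$. In the coordinate $t+i\theta=\log\frac{z-a_1}{a_2-z}$ we have $\theta=\theta_1+\theta_2$, $H=\{\theta<\pi/2\}$, $\lambda=1/\sin\theta$ and $\omega=\cot\theta\,dt$. A function $U(\theta)$ is a solution in this coordinate when $U'/W_U$ is constant. The constant $1$ gives
\[
U(\theta)=\int_0^\theta\frac{\sqrt{1+k^2\cos^2s}}{\cos s}\,ds\geqslant|k|\theta ,
\]
which for $k=1$ is one of the surfaces of \cite[Example 3.2]{You}. Back in the half-plane model we obtain the solutions
\[
h^\pm=\pm U(\theta_1+\theta_2)+k(\theta_1-\theta_2).
\]
They satisfy $\pm h^\pm\geqslant0$, vanish on $(a_1,a_2)$, and equal $\pm\infty$ on the geodesic bounding $H$.

Suppose now that $u$ is a solution in $\Omega\cap H$, continuous on the closure of this set. The maximum principle gives
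\begin{equation}\label{hpbound}
u\leqslant \vartheta_a+h^++\sup_{\partial\Omega\cap\overline H}(u-\vartheta_a)\quad\text{in }\Omega\cap H .
\end{equation}
\end{ex}

\section{Preliminary Existence Theorems}
\begin{lem}\label{barrier}
Let $p\in A\cup B\cup C$ and $K,\epsilon>0$. There are arbitrarily small neighborhoods $N$ of $p$ in $\overline\Omega$, and solutions $b\geqslant-\epsilon$ in $N\cap\Omega$, which tend to $0$ at $p$ and have boundary values at least $K$ on $\Omega\cap\partial N$.
\end{lem}
\begin{proof}
If $p$ is finite, take a solution $v$ near $p$ with $v(p)=0$. Take a small half-disc centered at $p$, whose diameter lies on a geodesic supporting $\Omega$, and which is on the same side as $\Omega$. Let $b$ be the solution with data $v$ on the diameter and $v+K+\epsilon$ on the semicircle. If $p$ is ideal, take $b=\vartheta_a-\vartheta_a(p)+h^+$, with $a\neq p$ and $H$ a small half-plane around $p$.
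\end{proof}

We call a sequence $(u_n)$ \emph{admissible} if each point of $\Omega\cup A\cup B\cup C$ has a neighborhood $U$ such that, for large $n$, the function $u_n$ is a solution in $U\cap\Omega$ and extends continuously to $U\cap\overline\Omega$ with values in $[-\infty,+\infty]$. Local statements about such a sequence refer to large $n$.

\begin{prop}\label{perron}
There is an admissible sequence $(u_n)$ with boundary values $n$ on $A$, $-n$ on $B$ and $\max(-n,\min(f,n))$ on $C$.
\end{prop}
\begin{proof}
In $\E_k$ let $M_n$ be the closed disc and $v_n=0$. In a general Killing submersion let $M_n$ be relatively compact open sets exhausting $M$, and let $v_n$ be a bounded solution on $M_n$, given by (F1). Choose $K$ with $v_n-K\leqslant-n$ and $v_n+K\geqslant n$. Call $g$ the prescribed data on $(A\cup B\cup C)\cap M_n$.

Let $u_n$ be the supremum of the continuous subsolutions in $\Omega\cap M_n$ which lie between $v_n-K$ and $v_n+K$, and whose upper limits at the boundary do not exceed $g$. By (F2), (F3) and Perron's argument \cite[Section 2.8]{GT}, $u_n$ is a solution. Let $p$ be a point where $g$ is defined, and apply Lemma \ref{barrier} with a large constant in a neighborhood where $|g-g(p)|\leqslant\epsilon$. There every member of the family lies below $g(p)+2\epsilon+b$. If $b^-$ is the corresponding lower barrier, then $\max(v_n-K,\,g(p)-2\epsilon+b^-)$, extended by $v_n-K$, belongs to the family. Hence $u_n$ tends to $g(p)$ at $p$.
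\end{proof}

\begin{lem}[Boundary Values Lemma]\label{bvl}
Let $(u_n)$ be admissible and converge to $u$ on compact subsets of $\Omega$. Let $p\in A\cup B\cup C$ and $c\in\R$. If $u_n\leqslant c$ on a fixed neighborhood of $p$ in $\partial\Omega$ for all large $n$, then $\limsup_{x\to p}u(x)\leqslant c$.
\end{lem}
\begin{proof}
It suffices to bound $u_n$ above near $p$, uniformly in $n$. Indeed Lemma \ref{barrier} then gives $u_n\leqslant c+\epsilon+b$ near $p$, with $b$ independent of $n$.

If $p$ is ideal, the bound is \eqref{hpbound}. Otherwise let $v$ be a solution near $p$. Suppose first that $\partial\Omega$ is geodesic near $p$. Take a small quadrilateral in $\Omega$ with base in $\partial\Omega$, centered at $p$, and with short lateral sides. Let $v'\geqslant v$ be the solution equal to $+\infty$ on the lateral sides and to $v$ on the base and the top. The $u_n$ are uniformly bounded above on the base and the top, so $u_n-v'$ is uniformly bounded above.

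If $\partial\Omega$ is not geodesic near $p$, there is a short chord of $\Omega$ which misses $p$ and cuts off a cap having $p$ on its boundary. The cap lies in a small half-disc whose diameter contains the chord. We compare $u_n$ on the cap with the solution equal to $+\infty$ on the diameter and to $v$ on the semicircle.
\end{proof}

With its counterpart for lower bounds, the lemma shows that $u$ takes the limiting boundary values, finite or infinite, wherever those of $u_n$ converge locally uniformly.

\section{The Conjugate Function}
Let $Y$ be a measurable vector field on $\Omega$, with $|Y|\leqslant1$ and $\rmdiv Y=0$ in the weak sense. Let $J$ be the rotation by $\pi/2$. On each small convex subset of $\Omega$ there is a 1-Lipschitz function $\psi$ with $\nabla\psi=JY$, and it extends to the closure. For $Y=X_u$ this is the \emph{conjugate function} of $u$.

Let $P$ be an inscribed polygon, and let $Y_\nu$ be the derivative of $\psi$ along $\partial^*P$, positively oriented. This is the outward normal component of $Y$. We have $|Y_\nu|\leqslant1$ and, by Stokes' theorem,
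\begin{equation}\label{stokes}
\int_P\langle Y,\nabla\zeta\rangle=\int_{\partial^*P}\zeta\,Y_\nu
\end{equation}
for Lipschitz $\zeta$ with compact support in $\Omega^*$. The same holds for $\Omega$ near a geodesic part of its boundary. The next lemma is known (see \cite[Section 6]{You} for $\psl$), and we include a short proof.

\begin{lem}\label{flux}
Let $u$ be a solution in $\Omega$, and $I\subset A\cup B\cup C$ an open geodesic segment. If $u=\pm\infty$ on $I$, then $(X_u)_\nu=\pm1$ a.e.\ on $I$. If $u$ is finite and continuous on $I$, then $(X_u)_\nu$ is neither a.e.\ $1$ nor a.e.\ $-1$ on $I$.
\end{lem}
\begin{proof}
Suppose $u=+\infty$ on $I$. Let $w_n=\chi(u/n)$, extended by $1$ across $I$, and let $\zeta\geqslant0$ be supported near a point of $I$. Testing \eqref{mse} with $(1-w_n)\zeta$ and using \eqref{coercive} gives
\[
\int(1-w_n)\langle X_u,\nabla\zeta\rangle\geqslant\int\zeta|\nabla w_n|-O(1/n).
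\]
By lower semicontinuity of the total variation, $\int_I\zeta(X_u)_\nu\geqslant\int_I\zeta$. This proves the first claim.

Suppose next that $u$ is continuous and $(X_u)_\nu=1$ on $I$. On a small half-disc with diameter in $I$, let $v$ be the solution equal to $u+1$ on the diameter and to $u$ on the semicircle. Put $w=\chi(3(v-u)-1)$. If $\zeta\geqslant0$ vanishes near the two corners, then
\[
\int\langle X_v-X_u,\nabla(\zeta w)\rangle=\int_{\rm diameter}\zeta\big((X_v)_\nu-1\big)\leqslant0 .
\]
Let $\zeta\to1$ with $\int|\nabla\zeta|\to0$. By \eqref{monotone} $w$ is constant, which is absurd. The other signs are symmetric.
\end{proof}

In $\E_k$ we have $\nabla\psi/\sqrt{1-|\nabla\psi|^2}=J(\nabla u+Z)$, and $d\omega$ is the area form. Hence the conjugate function satisfies
\begin{equation}\label{dual}
\Q\psi:=\rmdiv\frac{\nabla\psi}{\sqrt{1-|\nabla\psi|^2}}=-k .
\end{equation}
This is Calabi's duality, as extended by Lee \cite{Lee}. We use it only in section 7.

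\section{The Divergence Set}
The following theorem needs no monotonicity of the sequence and no hypothesis on the vertices.

\begin{thm}[Divergence Set Theorem]\label{divergence}
Let $\Gamma$ be $A$ or $\emptyset$, and let $(u_n)$ be admissible. Suppose that each $u_n$ is constant, possibly infinite, on $\Gamma$, and that the boundary values are locally uniformly bounded above on $(A\cup B\cup C)\setminus\Gamma$. Suppose that $(u_n)$ is not locally uniformly bounded above in $\Omega$.

Then there are a subsequence, along which $X_{u_n}$ converges weakly to a field $Y$, and an inscribed polygon $P$, such that $u_n\to+\infty$ a.e.\ in $P$ and $Y_\nu=-1$ on $\partial^*P\setminus\Gamma$. Consequently
\begin{equation}\label{violation}
\int_{\partial^*P}\zeta-2\int_{\Gamma\cap\partial^*P}\zeta\leqslant\int_P|\nabla\zeta|
\end{equation}
for every Lipschitz $\zeta\geqslant0$ with compact support in $\Omega^*$.
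\end{thm}
\begin{proof}
Along a subsequence there are points $x_n\to x\in\Omega$ with $K_n=u_n(x_n)\to+\infty$, and $X_{u_n}\to Y$ weakly-$*$ in $L^\infty_{loc}$. Then $|Y|\leqslant1$ and $\rmdiv Y=0$. Set
\[
w_n=\chi(4u_n/K_n-1).
\]
We shall take for $P$ a component of a superlevel set of $\lim w_n$.

\textbf{Step 1. The limit.} Cover $\Omega^*$ by countably many small convex discs $U$ with $\overline U\cap\overline\Omega\subset\Omega^*$. We choose them so that $U\cap\Omega$ is convex, and $U\cap\partial\Omega$ is empty or lies in one of $A,B,C$. For large $n$, the function $w_n$ equals a constant $g_n$ on $U\cap\partial\Omega$. We have $g_n=0$ unless $U$ meets $\Gamma$, and we put $g_n=0$ if $U\subset\Omega$. Define
\[
v_n={\rm sign}(w_n-g_n)\,\big(|w_n-g_n|-1/n\big)^+\ \text{ in }U\cap\Omega,\qquad v_n=0\ \text{ in }U\setminus\Omega .
\]
This function vanishes near $\partial\Omega$. In $\Omega$ it is a nondecreasing function of $u_n$ with slope at most $4/K_n$. Let $\zeta\geqslant0$ be Lipschitz with compact support in $U$. Testing \eqref{mse} with $\zeta v_n$ and using \eqref{coercive} gives
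\begin{equation}\label{energy}
\int\zeta|\nabla v_n|\leqslant-\int v_n\langle X_{u_n},\nabla\zeta\rangle+O(1/K_n).
\end{equation}
So $(v_n)$ is bounded in $BV_{loc}(U)$. After a diagonal extraction, $w_n\to w$ a.e.\ in $\Omega$, and $g_n\to g$ for each $U$.

The function $w$ is not a.e.\ zero. Otherwise \eqref{energy} shows that $v_n\to0$ in $W^{1,1}$ near $x$. By Fubini's theorem there are then small circles about $x$, with radii bounded below, on which $\max w_n\to0$. On these circles $u_n\leqslant K_n/2$. Comparison with a fixed solution near $x$ gives $K_n\leqslant K_n/2+O(1)$, which is false.

\textbf{Step 2. The level sets of $w$ minimize perimeter.} Fix $U$ and extend $w$ by $g$ to $U\setminus\Omega$. Since $U\cap\Omega$ is convex, the function $\psi$ attached to $Y$ is 1-Lipschitz there, and it extends to a 1-Lipschitz function on $U$. This extends $Y$ to $U$ with $|Y|\leqslant1$ and $\rmdiv Y=0$. For $v\in BV_{loc}(U)$ put
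\[
F(v,\zeta)=\int_U\zeta|Dv|+\int_U v\langle Y,\nabla\zeta\rangle .
\]
Approximating $v$ by smooth functions shows that $F(v,\zeta)\geqslant0$ for $\zeta\geqslant0$, so $F(v,\cdot)$ is a positive measure. Passing to the limit in \eqref{energy} gives $F(w,\cdot)=F(w-g,\cdot)=0$. By the coarea formula, for almost every $s$ the set $S_U=\{w>s\}\subset U$ satisfies
\begin{equation}\label{calibrated}
F(1_{S_U},\cdot)=0 .
\end{equation}
Suppose $S'$ differs from $S_U$ only within a compact subset of $U$, and take $\zeta=1$ near that subset. The second term of $F$ is then the same for both sets, so $\int\zeta|D1_{S_U}|\leqslant\int\zeta|D1_{S'}|$. Thus $S_U$ minimizes perimeter in the whole of $U$. By the regularity theory of minimizing boundaries \cite[\S37]{Simon}, $S_U$ is, up to a null set, an open set whose boundary in $U$ is a smooth properly embedded curve with geodesic components.

\textbf{Step 3. The polygon.} Choose $s\in(0,1)$ so that \eqref{calibrated} holds in every $U$, $s$ differs from every $g$, and $\{w>s\}$ has positive measure in $\Omega$. The open sets $S_U\cap\Omega$ fit together into a nonempty open set $S\subset\Omega$, on which $u_n\to+\infty$ a.e.

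Let $p\in U\cap\partial\Omega$. Since $w$ is constant outside $\Omega$, the curve $\partial S_U$ lies in $\overline\Omega$. If it passes through $p$, then by convexity it coincides with $\partial\Omega$ near $p$. In all cases, therefore, $S$ is either empty near $p$ or equal to $\Omega$ near $p$. In the second case $\partial\Omega$ is geodesic near $p$. Indeed, either $p\in\Gamma$, or else $g=0$ and then $p\in\partial S_U$. Finally, by \eqref{hpbound}, $S$ is empty near each ideal point of $C$.

Hence any component $P$ of $S$ is an inscribed polygon. Near a point of $\partial^*P\setminus\Gamma$ we have $P=S_U$, so \eqref{calibrated} and \eqref{stokes} give $Y_\nu=-1$ there. Since $Y_\nu\leqslant1$ on $\Gamma$, \eqref{violation} follows from \eqref{stokes}.
\end{proof}

\section{A Jenkins-Serrin Type Theorem}
We now prove Theorems \ref{main} and \ref{killing}, beginning with the assertions on narrowness.

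\begin{lem}\label{narrow}
Suppose that $M$ is complete and $\V\cap M$ has length zero. Then a domain $P\subset\Omega$ with $\liminf\area(P\cap D_r)/r=0$ is narrow.
\end{lem}
\begin{proof}
Let $o$ be the center of $D_r$. Cover $\V\cap\overline{D_r}$ by finitely many discs with centers $x_i\in\V$ and radii $r_i$, and set
\[
\zeta=\chi\big(2-2d(o,\cdot)/r\big)\prod_i\chi\big(d(x_i,\cdot)/r_i-1\big).
\]
This function has compact support in $\Omega^*$, and $\int_P|\nabla\zeta|\leqslant2\area(P\cap D_r)/r+c(r)\sum r_i$. Choose first a suitable large $r$, and then $\sum r_i$ small.
\end{proof}

In $\HH$ the boundary of an inscribed polygon consists of vertices and of geodesic arcs joining vertices. So the polygon lies in $\conv(\V)$, as one sees in the Klein model, and under the hypotheses of Theorem \ref{main} it is narrow. Also, subdomains of a narrow domain are narrow. For the existence statements we may thus assume only that every inscribed polygon is narrow.

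\medskip
\textbf{Proof of necessity.} Let $u$ be a solution of the Dirichlet problem and $P$ an inscribed polygon. By \eqref{stokes}, $\int_{\partial^*P}\zeta_j(X_u)_\nu\to0$. With Lemma \ref{flux} this gives
\[
\lim_{j\to\infty}(\gamma_j-2\alpha_j)=\int_{\partial^*P\setminus A}\big(1+(X_u)_\nu\big)\in[0,+\infty].
\]
The sides in $B$ contribute zero, and each side in $\Omega$ or in $C$ contributes a positive amount. There is such a side unless $P=\Omega$ and $C=\emptyset$. In that case the limit is zero, which says that $\alpha=\beta$. The argument for $2\beta<\gamma$ is symmetric.\hfill$\Box$

\medskip
\textbf{Proof of sufficiency.} Let $(u_n)$ be the sequence of Proposition \ref{perron}.

\textbf{Case 1: $C\neq\emptyset$.} If $(u_n)$ were not locally uniformly bounded above, \eqref{violation} with $\Gamma=A$ would give a polygon with $\limsup(\gamma_j-2\alpha_j)\leqslant0$. In the same way, the conditions $2\beta<\gamma$ bound $(u_n)$ from below. By (F2) a subsequence converges, and by Lemma \ref{bvl} the limit solves the problem.

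\textbf{Case 2: $C=\emptyset$.} Fix a small disc in $\Omega$ and let $t_n$ be a median of $u_n$ on it. Thus each of the sets $\{u_n\leqslant t_n\}$ and $\{u_n\geqslant t_n\}$ fills at least half of the disc.

If $A\cup B\neq\emptyset$, every inscribed polygon has a side, so none satisfies \eqref{violation} with $\Gamma=\emptyset$ and $\zeta=\zeta_j$ for all $j$. By Theorem \ref{divergence}, $u_n-n$ is locally uniformly bounded above, and likewise $u_n+n$ below. Hence $|t_n|\leqslant n+O(1)$.

In every case, then, $u_n-t_n$ is constant on $A$ and uniformly bounded above on $B$. Suppose it is not locally uniformly bounded above in $\Omega$. Theorem \ref{divergence} with $\Gamma=A$ gives a polygon $P$ for which $2\alpha<\gamma$ fails, so $P=\Omega$. Then $u_n-t_n\to+\infty$ a.e.\ in $\Omega$, against the choice of $t_n$. The lower bound is obtained in the same way.

So a subsequence of $u_n-t_n$ converges to a solution $u$, and if $A\cup B=\emptyset$ we are done. Otherwise we may assume that $n-t_n\to a\in(-\infty,+\infty]$ and $-n-t_n\to b\in[-\infty,+\infty)$. By Lemma \ref{bvl}, $u=a$ on $A$ and $u=b$ on $B$. Suppose that $A\neq\emptyset$ and $a$ is finite. Then $b=-\infty$, and \eqref{stokes} gives $\int_A\zeta_j(X_u)_\nu-\beta_j\to0$. As $\alpha=\beta$, we obtain $(X_u)_\nu=1$ a.e.\ on $A$, which contradicts Lemma \ref{flux}. So $u=+\infty$ on $A$, and likewise $u=-\infty$ on $B$.\hfill$\Box$

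\medskip
\textbf{Proof of uniqueness.} Suppose that $u$ and $v$ solve the problem and that $u-v$ is not constant. After exchanging them if necessary, we can choose $c$ so that $w=(u-v-c)^+$ is not constant and vanishes near $C$. Put $\xi=X_u-X_v$ and $e=\langle\xi,\nabla u-\nabla v\rangle$. By \eqref{monotone}, for every $K>0$,
\[
I(K):=\frac1K\int_{\{0<w<K\}}e\ >0 .
\]
We claim that for Lipschitz $\zeta\geqslant0$ with compact support in $\Omega^*$,
\begin{equation}\label{identity}
\frac1K\int_{\{0<w<K\}}\zeta e=-\int_\Omega\chi(w/K)\langle\xi,\nabla\zeta\rangle .
\end{equation}
If the support of $\zeta$ misses $A\cup B$, this follows by testing $\rmdiv\xi=0$ with $\zeta\chi(w/K)$. Suppose $\zeta$ is supported near a point of $A$, and test with $\zeta\chi(w/K)\chi_\delta$, where $\chi_\delta=\chi(d(\cdot,A)/\delta-1)$. By Lemma \ref{flux},
\[
\int\zeta\big(|\nabla\chi_\delta|+\langle X_u,\nabla\chi_\delta\rangle\big)\longrightarrow\int_A\zeta\big(1-(X_u)_\nu\big)=0\qquad(\delta\to0).
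\]
The integrand is nonnegative, and the same holds for $v$. Hence $\int\zeta|\langle\xi,\nabla\chi_\delta\rangle|\to0$, and \eqref{identity} follows. Points of $B$ are treated alike, and a partition of unity proves the claim.

If $\Omega$ is narrow, \eqref{identity} with $\zeta=\zeta_j$ gives $I(1)=0$, a contradiction.

Now assume (b). The finite vertices form a compact set of length zero, and can be cut off as in Lemma \ref{narrow}. So \eqref{identity} holds for all bounded Lipschitz $\zeta\geqslant0$ vanishing near the ideal vertices, which are finite in number. Near each of these use a half-plane coordinate $z=x+iy$ sending it to $\infty$, and let $\phi_j=\chi(2-j^{-1}\log|z|)$. Put $\phi_j=1$ elsewhere. By conformal invariance, $\|\nabla\phi_j\|_2\to0$.

In such a coordinate the other vertices, and therefore $A$ and $B$, lie in a strip $\{|x|<R\}$. Outside this strip $f$ is bounded. Apply \eqref{hpbound} and its counterpart to the half-discs over $(R,R')$ and $(-R',-R)$, and let $R'\to\infty$. We find that, for any fixed $\delta\in(0,1/2)$, $u$ and $v$ are bounded where $|x|\geqslant\delta|z|$ and $|z|$ is large. Fix $K>1$ greater than $w$ on these sets. On the remaining sectors $\{|x|<\delta|z|\}$, polar coordinates give $\int|\nabla\phi_j|\leqslant c_1\delta$, where $c_1$ depends only on the number of ideal vertices.

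Let $I_j$ be the left side of \eqref{identity} for $\zeta=\phi_j^2$. Since $|\xi|^2\leqslant e$ and $|\xi|\leqslant2$,
\[
I_j\leqslant2(KI_j)^{1/2}\|\nabla\phi_j\|_2+4c_1\delta .
\]
Thus $I(K)\leqslant4c_1\delta$, and $\xi$ is square integrable on $\{0<w<K\}$. The function $\chi(w)-\chi(w/K)$ vanishes outside this set. Subtracting the identities \eqref{identity} for $1$ and $K$, with $\zeta=\phi_j$, therefore gives $I(1)=I(K)\leqslant4c_1\delta$. As $\delta$ is arbitrary, we have again $I(1)=0$.\hfill$\Box$

\begin{rem}
Case 1 gives a sufficient condition for an arbitrary domain with $C\neq\emptyset$. It is enough that each inscribed polygon, narrow or not, violate \eqref{violation} with $\Gamma=A$ for some $\zeta$, and also with $\Gamma=B$ for some $\zeta$.
\end{rem}

\begin{rem}
Taking $\Omega=M$ in Theorem \ref{killing} shows that there is a global minimal section whenever $M$ is narrow, for instance complete of finite area. This answers a special case of a question raised in \cite[Section 2.1]{DMN}. We do not settle the general case.
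\end{rem}

\section{A Counterexample}
We prove Theorem \ref{counter} by studying the conjugate function. Its boundary values are fixed by the polygon, while \eqref{dual} pushes it upwards as $k$ grows. We arrange that for $k\geqslant k_1$ it would have to rise along the ray by more than a 1-Lipschitz function can.

We use Fermi coordinates $(t,\rho)$ about a geodesic, in which the metric is $d\rho^2+\cosh^2\!\rho\,dt^2$. For $k\in\R$ and $a\geqslant0$ set
\[
h_{k,a}(\rho)=-\int_0^{|\rho|}\frac{(k\sinh s+a)\tanh s}{\sqrt{\cosh^2s+(k\sinh s+a)^2}}\,ds,\qquad \Lambda(k,\ell)=-h_{k,0}(\ell).
\]
The function $h=h_{k,a}$ is even and $C^2$, with $|h'|<|\tanh\rho|$ for $\rho\neq0$. The function $\Lambda$ is continuous, and strictly increasing in $k$. For $\rho\geqslant0$ we have
\begin{equation}\label{sigma}
\sinh^2\!\rho-h'^2\cosh^2\!\rho=\sigma^2,\qquad h'\cosh^2\!\rho=-(k\sinh\rho+a)\sigma,
\end{equation}
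where $\sigma=\sinh\rho\cosh\rho\big/\sqrt{\cosh^2\!\rho+(k\sinh\rho+a)^2}$.

\subsection{A lower bound and a supersolution}
\begin{lem}\label{lower}
Let $\psi$ be smooth on $\Sigma=\{t\geqslant t_0,\ |\rho|\leqslant\ell\}$, with $|\nabla\psi|<1$ and $\Q\psi=-k$. If $\psi(t,\pm\ell)\geqslant t+b$ for all $t\geqslant t_0$, then
\[
\lim_{t\to\infty}\big(\psi(t,0)-t\big)\geqslant b+\Lambda(k,\ell).
\]
\end{lem}
\begin{proof}
The limit exists by monotonicity, and we may assume $b=0$. Let $h=h_{k,0}$, $\eta_0=t+h(\rho)-h(\ell)$ and $v=(\eta_0-\psi)^+$. The function $v$ vanishes for $\rho=\pm\ell$, and it is bounded because $\psi\geqslant t-2\ell$. We must show that $v(t,0)\to0$.

Let $L(p)=-\sqrt{1-|p|^2}$, a bounded strictly convex function on the closed unit disc. For large $T$ put $\eta_T=\min(\eta_0,2T-t)$ and $v_T=(\eta_T-\psi)^+$. Then $|\nabla\eta_T|\leqslant1$, $\eta_T=\eta_0$ for $t\leqslant T-\ell$, and $v_T=0$ for $t\geqslant T+\ell$. By convexity and integration by parts,
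\[
\int_\Sigma L(\nabla\eta_T)-L(\nabla\eta_T-\nabla v_T)\geqslant\int_\Sigma\langle DL(\nabla\psi),\nabla v_T\rangle=k\int_\Sigma v_T+O(1),
\]
the last term coming from the segment $t=t_0$. The region $|t-T|\leqslant\ell$ has bounded area, so
\[
\int_{\Sigma\cap\{t\leqslant T\}}L(\nabla\eta_0-\nabla v)-L(\nabla\eta_0)+kv\leqslant O(1).
\]

Divide by $T-t_0$ and apply Jensen's inequality in the variable $t$. The mean of $v_t$ over $[t_0,T]$ tends to $0$ uniformly. The means of $v$ are 2-Lipschitz in $\rho$, so along a sequence they converge uniformly to a function $\bar v(\rho)$. We have $\bar v(\pm\ell)=0$ and $\bar v(0)=\lim v(t,0)$. By lower semicontinuity of convex integrals,
\[
\int_{-\ell}^{\ell}\Big[L\Big(h'-\bar v',\frac1{\cosh\rho}\Big)-L\Big(h',\frac1{\cosh\rho}\Big)+k\bar v\Big]\cosh\rho\,d\rho\leqslant0 .
\]
By \eqref{sigma}, $\cosh\rho\;\partial_1L(h',1/\cosh\rho)=-k\sinh\rho$ for $\rho\neq0$. Integrating by parts, we may therefore replace $k\bar v$ in the bracket by $\partial_1L(h',1/\cosh\rho)\,\bar v'$. By strict convexity the bracket is then positive unless $\bar v'=0$. Hence $\bar v=0$.
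\end{proof}

Fix now $k_0<k_*<k_1$ and $\ell>0$. Since $\Lambda(k_*,\ell)<\Lambda(k_1,\ell)$, we can fix $a>0$ so small that $h=h_{k_*,a}$ satisfies $h(\ell)+\Lambda(k_1,\ell)>0$. With the corresponding $\sigma$ put $\kappa=a\sigma'(0)/2>0$, and define
\[
\eta=\kappa^{-1}\log(2\cosh\kappa t)+h(\rho)=t+c(t)+h(\rho).
\]
Here $c(t)=\kappa^{-1}\log(1+e^{-2\kappa t})$ is positive and decreases to $0$.

\begin{lem}\label{super}
We have $|\nabla\eta|<1$ on $\HH$, and $\Q\eta<-k_0$ for $|\rho|\leqslant\ell$ and $t$ large.
\end{lem}
\begin{proof}
By symmetry take $\rho\geqslant0$. Let $E=1-\eta_t^2=\cosh^{-2}\kappa t$ and $R=\sqrt{\sigma^2+E}$. By \eqref{sigma}, $(1-|\nabla\eta|^2)\cosh^2\!\rho=R^2>0$. Using $\eta_{tt}=\kappa E$ we compute
\[
\cosh\rho\;\Q\eta=-\partial_\rho\frac{(k_*\sinh\rho+a)\sigma}{R}+\partial_t\frac{\eta_t}{R}=-k_*\cosh\rho\,\frac\sigma R-G\,\frac{E}{R^3},
\]
where $G(\rho)=(k_*\sinh\rho+a)\sigma'-\kappa(1+\sigma^2)$. As $0\leqslant1-\sigma/R\leqslant E/R^2$, it follows that
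\[
\cosh\rho\,(\Q\eta+k_*)\leqslant\big(|k_*|R\cosh\rho-G\big)\frac E{R^3}.
\]
Since $G(0)=\kappa>0$, the right side is negative for $\rho$ in some interval $[0,\rho_0]$ and $t$ large. On $[\rho_0,\ell]$ we have $\Q\eta\to-k_*$ uniformly as $t\to\infty$.
\end{proof}

We fix $t_0$ so large that $\Q\eta<-k_0$ for $|\rho|\leqslant\ell$ and $t\geqslant t_0-\ell$, and that
\[
c(t_0-\ell)<h(\ell)+\Lambda(k_1,\ell).
\]
Let $K$ be the closed $\ell$-neighborhood of the ray $\{\rho=0,\ t\geqslant t_0\}$, and let $o=(t_0-\ell,0)$ be its tip. The Busemann function increasing along the ray is $\mathfrak b=t-\log\cosh\rho$. The difference $\eta-\mathfrak b=c(t)+h(\rho)+\log\cosh\rho$ is positive, and at least $h(\ell)+\log\cosh\ell>0$ where $|\rho|=\ell$. So we can fix $\epsilon\in(0,\ell/2)$ such that
\begin{gather}
\eta-\mathfrak b>2\epsilon\quad\text{on }\partial K,\label{eps1}\\
c(t_0-\ell)<h(\ell)-4\epsilon+\Lambda(k_1,\ell-2\epsilon).\label{eps2}
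\end{gather}

\subsection{The polygon}
We inscribe in $K$ a polygon on whose boundary the conjugate function must be close to $\eta$. At the same time we construct compact polygons approximating it.

Let $K_n$ be the closed $\ell$-neighborhood of the segment $\{\rho=0,\ t_0\leqslant t\leqslant t_0+n\}$, and $K_\infty=K$. These sets are strictly convex with $C^1$ boundary. Write $F_q(y)=\eta(y)+d(y,q)$. Call an arc of $\partial K_n$ with endpoints $p,p'$ \emph{fine} if its length is less than $\epsilon$ and
\[
F_q(y)>\min\big(F_q(p),F_q(p')\big)
\]
for all $q$ in the arc and all $y\in\partial K_n$ outside it.

Every arc sufficiently close to a given point $x\in\partial K_n$ is fine. Indeed, $\partial K_n$ is $C^1$ and $|\nabla\eta(x)|<1$. So within a small disc about $x$, $F_q(y)$ increases strictly as $y$ moves away from $q$ along $\partial K_n$. For $y\in K$ outside this disc, $F_x(y)-\eta(x)$ has a positive lower bound, because it is positive and tends to infinity with $y$. On the other hand $F_q(p)-\eta(x)$ and $F_q-F_x$ are small when the arc is close to $x$. For $x\in\partial K$, this argument shows that the same arcs are fine for $n=\infty$ and for all large $n$.

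We may therefore divide $\partial K$ into such arcs by a locally finite set of points $p_i$, $i\in\mathbb Z$, in positive order and with $p_0=o$. For each $j$ we may also divide some $\partial K_n$, with $n$ finite, into fine arcs which include the arcs $p_ip_{i+1}$ for $|i|\leqslant j$. To each of these subdivisions we apply the following construction.

Since $|\eta(p_i)-\eta(p_{i+1})|<d(p_i,p_{i+1})$, there is a point $q_i$ interior to the arc $p_ip_{i+1}$ with $F_{q_i}(p_i)=F_{q_i}(p_{i+1})$. We use the same $q_i$ whenever an arc is shared by two subdivisions. Take the open convex polygon with vertices $p_i,q_i$, and put the sides $p_iq_i$ in $A$ and the sides $q_ip_{i+1}$ in $B$.

We obtain a polygon $\Omega$ inscribed in $K$, and bounded polygons $\Omega_j\subset K$ which agree with $\Omega$ on any given compact set for large $j$. Each point of $K\setminus\Omega$ is within $\epsilon$ of $\partial K$. Hence $\Omega$ contains $\{t\geqslant t_0,\ |\rho|\leqslant\ell-2\epsilon\}$.

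\begin{lem}\label{zigzag}
For each of these polygons let $\varphi=\min_i\big(\eta(p_i)+d(p_i,\cdot)\big)$. Along the positively oriented boundary, $\varphi$ has derivative $1$ on $A$ and $-1$ on $B$, and $\eta\leqslant\varphi\leqslant\eta+2\epsilon$. Moreover $\varphi(p_i)=\eta(p_i)$, and $|\varphi(x)-\varphi(y)|<d(x,y)$ for distinct finite vertices $x,y$ which are not adjacent.
\end{lem}
\begin{proof}
The function $\varphi$ is 1-Lipschitz. As $|\nabla\eta|<1$, we have $\varphi\geqslant\eta$ and $\varphi(p_i)=\eta(p_i)$. Since the arcs are fine, the minimum defining $\varphi(q_i)$ is attained at $p_i$ and $p_{i+1}$ and nowhere else. This gives the derivatives along the sides. The upper bound holds because each boundary point is within $\epsilon$ of some $p_i$.

Suppose that $\varphi(y)-\varphi(x)=d(x,y)$ for vertices $x\neq y$. No three vertices are collinear. So if $x=q_i$, then $\varphi(y)-\varphi(p_i)=d(p_i,q_i)+d(q_i,y)>d(p_i,y)$, which is impossible. In the same way $y$ is not one of the $p_i$. Hence $x=p_l$ and $y=q_i$, and then $l=i$ or $l=i+1$.
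\end{proof}

\subsection{Proof of Theorem \ref{counter}}
\textbf{There is no solution for $k\geqslant k_1$.} Suppose $u$ is one. Its conjugate function $\psi$ is 1-Lipschitz on the convex set $\overline\Omega\cap\HH$. By Lemmas \ref{flux} and \ref{zigzag} we can normalize it so that $\psi=\varphi$ on the boundary. For $t\geqslant t_0$ the point $(t,\pm\ell)$ is within $\epsilon$ of some $p_i$, so
\[
\psi\big(t,\pm(\ell-2\epsilon)\big)\geqslant\eta(p_i)-3\epsilon\geqslant t+h(\ell)-4\epsilon .
\]
By Lemma \ref{lower},
\[
\lim_{t\to\infty}\big(\psi(t,0)-t\big)\geqslant h(\ell)-4\epsilon+\Lambda(k_1,\ell-2\epsilon).
\]
But $\psi(t,0)-t$ is nonincreasing, and its value at the tip $o$ is $c(t_0-\ell)$. This contradicts \eqref{eps2}.

\medskip
\textbf{There is a solution for $k\leqslant k_0$.} Add the increments of $\varphi$ around a polygon inscribed in $\Omega_j$. By Lemma \ref{zigzag} we get $\alpha=\beta$ for $\Omega_j$ itself, and $|\alpha-\beta|<\gamma-\alpha-\beta$ for every other polygon. So Theorem \ref{main} gives a solution $u_j$ on $\Omega_j$. Normalize its conjugate function $\psi_j$ to equal $\varphi$ on $\partial\Omega_j$. Since $\Q\psi_j=-k>\Q\eta$, the difference $\psi_j-\eta$ has no interior maximum. Hence $\psi_j\leqslant\eta+2\epsilon$.

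A subsequence of $(\psi_j)$ converges locally uniformly to a 1-Lipschitz function $\psi$ on $\overline\Omega\cap\HH$, with $\psi\leqslant\eta+2\epsilon$ and $\psi=\varphi$ on the boundary. This function is bounded below, because $\eta$ is bounded below on $K$ and each point of $\Omega$ is within $\ell$ of the boundary.

Normalize $u_j$ to have median $0$ on a fixed disc. The sequence $(u_j)$ is admissible for $\Omega$. Suppose it is not locally uniformly bounded. Theorem \ref{divergence}, or its counterpart for lower bounds, gives an inscribed polygon $P$, and $P\neq\Omega$ by the normalization. So $P$ has a side in $\Omega$, along which $\psi$ has constant derivative $\pm1$. By Lemma \ref{zigzag} this side does not join two finite vertices. It is therefore a ray from a vertex $x$ to the ideal point of $K$.

As $\psi$ is bounded below, it increases along this ray, so $\psi-\mathfrak b$ is constant there. The ray is asymptotic to $\{\rho=0\}$, hence $\eta-\mathfrak b\to0$ along it. Thus
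\[
(\eta-\mathfrak b)(x)\leqslant(\psi-\mathfrak b)(x)\leqslant2\epsilon ,
\]
which contradicts \eqref{eps1}. So a subsequence of $(u_j)$ converges, and by Lemma \ref{bvl} the limit takes the values $+\infty$ on $A$ and $-\infty$ on $B$.\hfill$\Box$

\end{document}
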